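\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbD}{\mathbb D}
\newcommand{\calh}{\mathcal H}
\newcommand{\calp}{\mathcal P}
\newcommand{\cale}{\mathcal E}
\newcommand{\tti}{\mathtt i}
\newcommand{\He}{\mathrm{He}}
\newcommand{\sd}[2]{\Delta^{(2)}_{#1,#2}}
\allowdisplaybreaks

\title{A short proof of the asymptotic expansion of the weighted power
variation with second order differences of a fractional SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
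Yamagishi obtained an asymptotic expansion, around a mixed normal law, for the
weighted power variation built from the second order differences of a scalar
SDE driven by fractional Brownian motion with Hurst index $H>1/2$. That proof
combines the Nualart--Yoshida theory of Skorohod integrals with a theory of
exponents of weighted graphs. We give a direct proof that uses neither. One
estimate for weighted sums, an immediate consequence of Meyer's inequality,
replaces the graphs, and two integrations by parts produce the correction term.
Under the same assumptions, the error bound improves from $o(n^{-1/2})$ to
$O(n^{-H+\epsilon})$.
\end{abstract}

\noindent{\bf Keywords:} fractional Brownian motion, weighted power variation,
second order difference, asymptotic expansion, mixed normal limit, Malliavin
calculus, Meyer's inequality.

\tableofcontents

\section{Introduction}

Let $B$ be a fractional Brownian motion (fBm) with Hurst index
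$H\in(\frac12,1)$, and let $X$ solve the scalar Young equation
\begin{equation}\label{eq:sde}
 dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_0=x_0\in\bbR,\quad t\in[0,1];
\end{equation}
see \cite{NR02} for existence and uniqueness. Put $t_j=j/n$ and
$\sd njX=X_{t_{j+1}}-2X_{t_j}+X_{t_{j-1}}$. Given an integer $k\ge1$ and a
function $f$, the weighted power variation and its limit are
\[
 S_n=n^{2kH-1}\sum_{j=1}^{n-1}f(X_{t_j})(\sd njX)^{2k},
 \qquad S_\infty=\mu\int_0^1a(X_t)\,dt,
\]
where $a=f\sigma^{2k}$ and $\mu=(2k-1)!!\,(4-2^{2H})^k$. Our object is the law
of
\[
 Z_n=\sqrt n\,(S_n-S_\infty).
\]

The mixed normal limit of $Z_n$ goes back to Le\'on and Lude\~na \cite{LL07}.
Yamagishi \cite[Theorem 1.2]{Yam24a} found the correction of order $n^{-1/2}$,
valid uniformly over measurable test functions of polynomial growth. We know of
no other proof of that theorem. The recent Edgeworth expansions in
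\cite{MPS25,Man26} concern Wiener chaoses and their sums, with a Gaussian limit.

The proof in \cite{Yam24a} verifies the hypotheses of the general expansion
theorem of Nualart and Yoshida \cite{NY19}. To do so, it expands each functional
by the product formula into randomly weighted sums of products of multiple
integrals. It then finds the order of each sum from a weighted graph, using the
theory of exponents developed in \cite{YY22,Yam24b}.

Here the polynomials are left unexpanded. The covariance of the second order
differences of fBm is summable, and by Meyer's inequality this gives square root
cancellation in weighted sums of centered polynomials, in all Sobolev norms at
once (Proposition \ref{prop:sum}). No other source of cancellation is needed.
The same estimate shows that the perturbation term in $Z_n$ converges in every
Sobolev norm, so no weak limits of random symbols have to be identified. Apart
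from textbook Malliavin calculus, we use only Young's inequality and the standard
bounds on the Malliavin derivatives of $X$. These are stated in Sections
\ref{sec:mall} and \ref{sec:tech}.

\subsection{Main result and plan of the proof}

Let $(\xi_j)_{j\in\bbZ}$ be a centered stationary Gaussian sequence with
covariance
\begin{equation}\label{eq:rho}
 \rho(l)=\tfrac12\bigl(-|l+2|^{2H}+4|l+1|^{2H}-6|l|^{2H}
 +4|l-1|^{2H}-|l-2|^{2H}\bigr).
\end{equation}
Then $\mu=E[\xi_0^{2k}]$. With $P(x)=x^{2k}-\mu$, set
\begin{equation}\label{eq:kappa}
 \kappa_2=\sum_{i\in\bbZ}E[P(\xi_0)P(\xi_i)],\qquad
 \kappa_3=\sum_{i,j\in\bbZ}E[P(\xi_0)P(\xi_i)P(\xi_j)].
\end{equation}
Both series converge absolutely and $\kappa_2>0$ (Section \ref{sec:const}). The
expansion involves three random variables:
\[
 G=\kappa_2\int_0^1a(X_t)^2dt,\qquad
 K=\frac{\kappa_3}2\int_0^1a(X_t)^3dt,\qquad
 N=-\frac\mu2\bigl(a(X_0)+a(X_1)\bigr).
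\]
Our hypotheses are those of \cite{Yam24a}, where $\sigma,b,G$ are called
$V^{[1]},V^{[2]},G_\infty$.

\begin{ass}\label{ass}
{\rm(i)} The functions $\sigma,b,f$ belong to $C_b^\infty$, that is, they are
smooth, and they and all their derivatives are bounded.
{\rm(ii)} $G^{-1}\in L^p$ for every $p<\infty$.
\end{ass}

Let $\phi(x;0,v)$ be the centered normal density of variance $v$, and define
\begin{equation}\label{eq:pn}
 p_n(x)=E[\phi(x;0,G)]-n^{-1/2}\Bigl\{\partial_xE[N\phi(x;0,G)]
 +\tfrac13\,\partial_x^3E[K\phi(x;0,G)]\Bigr\}.
\end{equation}
This is the approximate density of \cite{Yam24a}, whose random symbol is
$\frac13K(\tti z)^3+N\tti z$. The constants are written there as combinatorial
sums, and Section \ref{sec:const} checks that they agree with ours. Let
$\cale(M,\gamma)$ be the class of measurable $g:\bbR\to\bbR$ with
$|g(x)|\le M(1+|x|)^\gamma$.

\begin{theorem}\label{thm}
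Under Assumption \ref{ass}, for all $M,\gamma,\epsilon>0$,
\[
 \sup_{g\in\cale(M,\gamma)}\Bigl|E[g(Z_n)]-\int_\bbR g(x)p_n(x)\,dx\Bigr|
 =O(n^{-H+\epsilon}).
\]
In particular, the left-hand side is $o(n^{-1/2})$.
\end{theorem}

The proof constructs two vector fields $u_n,v_n$ such that
\[
 Z_n\approx\delta(u_n)+n^{-1/2}N,\qquad
 D_{u_n}Z_n\approx G+n^{-1/2}\delta(v_n),\qquad
 D_{v_n}Z_n\approx K.
\]
Section \ref{sec:prelim} contains the estimate for weighted sums, and Sections
\ref{sec:stoch} and \ref{sec:dec} derive these three relations from it. In
Section \ref{sec:cf} we expand the characteristic function by integrating by
parts once along $u_n$ and once along $v_n$. Section \ref{sec:proof} inverts the
Fourier transform. Taylor's formula for $X$ and the comparison of constants are
deferred to Section \ref{sec:tech}.

Several ingredients come from earlier work. The field $u_n$, the smallness of the
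derivatives of $X$ along second order differences, and the symmetry behind Lemma
\ref{lem:diff} are all present in \cite{Yam24a}. Weighted Hermite variations were
treated as Skorohod integrals in \cite{NN10}. Bounding moments by writing a
functional as a divergence and applying Meyer's inequality is the method of
\cite{JN19,NN20}. The interpolation in Section \ref{sec:cf} is that of
\cite{NNP16}, in the Fourier form used in \cite{NY19}. Section \ref{sec:proof} is
the usual localized Malliavin argument; see \cite{BCP20,Ras24} for general results
that pass from weak distances to total variation with a small loss in the rate.

\subsection{Notations}

\begin{itemize}
\item Sums over $i$ or $j$ with no stated range run over $\{1,\dots,n-1\}$.
\item For $g\in C_b^\infty$, we put $g_j=g(X_{t_j})$ if $1\le j\le n-1$, and
$g_j=0$ for all other $j\in\bbZ$. The dependence on $n$ of objects indexed by $j$
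is not displayed.
\item $\|\cdot\|_{r,p}$ is the norm of the Malliavin--Sobolev space $\bbD^{r,p}$,
for real or Hilbert-valued variables, and $\bbD^\infty=\bigcap_{r,p}\bbD^{r,p}$.
\item $F=O_M(c)$ means that $\|F\|_{r,p}\le C_{r,p}\,c$ for all $r\ge0$ and
$p\ge2$, with constants independent of $n$ and of any lattice indices or times on
which $F$ and $c$ depend. (The subscript stands for Malliavin.)
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Malliavin calculus}\label{sec:mall}

Consider an isonormal Gaussian process over a Hilbert space $\calh$, with
derivative $D$ and divergence $\delta$. For an $\calh$-valued variable $w$, write
$D_wF=\langle DF,w\rangle$. We use the following facts from
\cite[Sections 1.3, 1.5 and 2.1]{Nua06}.

Products and inner products are continuous from $\bbD^{r,2p}\times\bbD^{r,2p}$ to
$\bbD^{r,p}$, so $O_M$ bounds multiply. If $F=O_M(1)$ and $g\in C_b^\infty$, then
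$g(F)=O_M(1)$. Meyer's inequality states that
\[
 \|\delta(w)\|_{r,p}\le C_{r,p}\|w\|_{r+1,p}.
\]
Thus $\delta$, like $D$, preserves $O_M$ bounds. For $F$ and $w$ in $\bbD^\infty$,
\begin{equation}\label{eq:ibp}
 \delta(Fw)=F\delta(w)-D_wF,\qquad E[F\delta(w)]=E[D_wF].
\end{equation}
The derivative is local: $DF=0$ a.s.\ on $\{F=0\}$. Finally, if $F\in\bbD^\infty$
and $F^{-1}$ has all moments, then $F^{-1}\in\bbD^\infty$.

\subsection{Fractional Brownian motion}

Theorem \ref{thm} is a statement about laws, so we may assume that $B$ is defined
on all of $\bbR$. It generates an isonormal process whose Hilbert space $\calh$
contains the bounded measurable functions of compact support, with
\begin{equation}\label{eq:inner}
 \langle\varphi,\psi\rangle=H(2H-1)\iint\varphi(s)\psi(t)|t-s|^{2H-2}\,ds\,dt.
\end{equation}
For $j\in\bbZ$, let
\[
 h_j=n^H\bigl(1_{[t_j,t_{j+1}]}-1_{[t_{j-1},t_j]}\bigr),\qquad
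 \xi_j=\delta(h_j)=n^H\sd njB,\qquad D_j=D_{h_j}.
\]
Then $D_j\xi_i=\langle h_i,h_j\rangle=\rho(i-j)$, in agreement with
\eqref{eq:rho}. Being a fourth order difference of $-\frac12|x|^{2H}$, the
covariance satisfies $\rho(l)=O(|l|^{2H-4})$. Hence
\begin{equation}\label{eq:summable}
 \sum_{l\in\bbZ}(1+|l|)\,|\rho(l)|<\infty.
\end{equation}
Integrating over $t$ in \eqref{eq:inner} gives
\begin{equation}\label{eq:nu}
 \langle\varphi,h_j\rangle=\int\varphi(s)\nu_j(s)\,ds,\qquad
 \nu_j(s)=n^{1-H}\nu(j-ns),\qquad \|\nu_j\|_{L^1}=n^{-H}\|\nu\|_{L^1}.
\end{equation}
Here $\nu$ is the central second order difference, with step one, of
$H\,\mathrm{sgn}(x)|x|^{2H-1}$. It is continuous and $O(|x|^{2H-3})$ at infinity,
so $\|\nu\|_{L^1}<\infty$.

\subsection{Order estimate of weighted sums}

Call a random variable $F$, possibly depending on $n$ and other indices, a
\emph{weight} if
\[
 D_{j_1}\cdots D_{j_r}F=O_M(n^{-rH})\qquad\text{for every }r\ge0,
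\]
uniformly in $j_1,\dots,j_r\in\bbZ$. If $F$ is a weight, so is $n^HD_jF$. By the
Leibniz and chain rules, products of weights and $C_b^\infty$ functions of weights
are weights. The next lemma is proved in Section \ref{sec:sdeproofs}.

\begin{lemma}\label{lem:weight}
Let $g\in C_b^\infty$. Then $g(X_t)$ is a weight, uniformly in $t\in[0,1]$, and
$g(X_t)-g(X_s)=O_M(|t-s|^H)$.
\end{lemma}

It follows that $G$, $K$ and $N$ are weights, and that
\begin{gather}
 \frac1n\sum_jg_j=\int_0^1g(X_t)\,dt+O_M(n^{-H}),\label{eq:riemann}\\
 \frac1n\sum_{j\in\bbZ}\|g_{j+l}-g_j\|_{r,p}\le C_{r,p}\,|l|\,n^{-H}
 \qquad(l\in\bbZ).\label{eq:shift}
\end{gather}
Indeed, for $l=1$ the sum in \eqref{eq:shift} has $n-2$ terms of order $n^{-H}$
and two bounded terms. The triangle inequality gives the general case.

Call a polynomial $Q$ \emph{centered} if $E[Q(\xi_0)]=0$. Odd polynomials are
centered, and so is $P$. The monic Hermite polynomials for the variance $\rho(0)$
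satisfy $\He_{q+1}=x\He_q-\rho(0)\He_q'$, and those of positive degree span the
centered polynomials. Hence every centered $Q$ can be written as
$Q=xQ^\flat-\rho(0)(Q^\flat)'$ with a polynomial $Q^\flat$, which is odd when $Q$
is even. By \eqref{eq:ibp}, for any $F_j\in\bbD^\infty$,
\begin{equation}\label{eq:div}
 \sum_jF_jQ(\xi_j)=\delta\Bigl(\sum_jF_jQ^\flat(\xi_j)h_j\Bigr)
 +\sum_jQ^\flat(\xi_j)D_jF_j.
\end{equation}

\begin{proposition}\label{prop:sum}
Suppose that $F_j=O_M(1)$.
\begin{itemize}
\item[\rm(i)] $\sum_jF_jh_j=O_M(n^{1/2})$.
\item[\rm(ii)] If also $D_jF_j=O_M(n^{-1/2})$, in particular if the $F_j$ are
weights, then $\sum_jF_jQ(\xi_j)=O_M(n^{1/2})$ for every centered polynomial $Q$.
\end{itemize}
The conclusions are uniform in any further index in which the hypotheses are
uniform.
\end{proposition}

\begin{proof}
For every $r\ge0$,
\[
 \Bigl\|D^r\sum_jF_jh_j\Bigr\|_{\calh^{\otimes(r+1)}}^2
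 =\sum_{i,j}\rho(i-j)\langle D^rF_i,D^rF_j\rangle
 \le\|\rho\|_{\ell^1}\sum_j\|D^rF_j\|_{\calh^{\otimes r}}^2.
\]
Taking $L^{p/2}$ norms proves (i). For (ii), use \eqref{eq:div}. The divergence is
$O_M(n^{1/2})$ by (i) and Meyer's inequality, and the last sum has $n-1$ terms of
order $O_M(n^{-1/2})$.
\end{proof}

\section{Asymptotic expansion}

\subsection{Stochastic expansion of $Z_n$}\label{sec:stoch}

We start from Taylor's formula in the following form, proved in Section
\ref{sec:sdeproofs}.

\begin{lemma}\label{lem:diff}
For $g\in C_b^\infty$ and $1\le j\le n-1$,
\begin{align}
 n^H\sd nj\,g(X)&=(g'\sigma)_j\,\xi_j+O_M(n^{-H}),\label{eq:diff1}\\
 n^H\sd njX&=\sigma_j\xi_j
 +n^{-H}\bigl\{\tfrac14(\sigma'\sigma)_j\,\xi_j^2+U_j\bigr\}+O_M(n^{-2H}),
 \label{eq:diff2}
\end{align}
where $U_j=O_M(1)$ and $D_jU_j=O_M(n^{-H})$.
\end{lemma}

\begin{proposition}\label{prop:stoch}
Let $W_n=n^{-1/2}\sum_ja_jP(\xi_j)$. Then
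\[
 Z_n=W_n+n^{-1/2}N+O_M(n^{-H}),
\]
and both $W_n$ and $Z_n$ are $O_M(1)$.
\end{proposition}

\begin{proof}
Raising \eqref{eq:diff2} to the power $2k$ gives
\[
 S_n=\frac1n\sum_ja_j\xi_j^{2k}
 +\frac{2k}{n^{1+H}}\sum_j(f\sigma^{2k-1})_j
 \bigl\{\tfrac14(\sigma'\sigma)_j\,\xi_j^{2k+1}+U_j\xi_j^{2k-1}\bigr\}
 +O_M(n^{-2H}).
\]
The powers of $\xi_j$ in the second sum are odd, so that sum is $O_M(n^{1/2})$ by
Proposition \ref{prop:sum}(ii). As $2H>\frac12+H$, we get
\begin{equation}\label{eq:Sn}
 S_n=n^{-1/2}W_n+\mu T_n+n^{-1}N+O_M(n^{-1/2-H}),
\end{equation}
where $T_n=\frac1n\{\frac12a(X_0)+\sum_ja_j+\frac12a(X_1)\}$ is the trapezoidal
sum. Now halve the mesh. By \eqref{eq:diff1} and Proposition \ref{prop:sum}(ii),
applied with $2n$ in place of $n$ and with $F_j=0$ for even $j$,
\[
 T_n-T_{2n}=\frac1{4n}\sum_{\substack{1\le j<2n\\ j\text{ odd}}}\sd{2n}j\,a(X)
 =O_M(n^{-1/2-H}).
\]
Summing this over $n,2n,4n,\dots$ and using \eqref{eq:riemann}, we obtain
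$\mu T_n=S_\infty+O_M(n^{-1/2-H})$. With \eqref{eq:Sn}, this proves the expansion.
Finally, $W_n=O_M(1)$ by Proposition \ref{prop:sum}(ii).
\end{proof}

\subsection{Decomposition of functionals}\label{sec:dec}

Differentiating $W_n$ produces polynomials in several $\xi_j$. Let $\calp$ be the
linear span of the sequences $Y=(Y_j)_{j\in\bbZ}$ of the form
\begin{equation}\label{eq:Y}
 Y_j=\sum_{l\in\bbZ^d}c(l)\,\xi_{j+l_1}\cdots\xi_{j+l_d},\qquad
 \sum_{l\in\bbZ^d}(1+|l_1|+\dots+|l_d|)\,|c(l)|<\infty,
\end{equation}
where $d\ge0$ and the real coefficients $c(l)$ do not depend on $n$. The case
$d=0$ gives the constants. The class $\calp$ is closed under termwise products.
If $Y\in\calp$, then $Y_j=O_M(1)$, and $E[Y_j]$ depends on neither $j$ nor $n$. For
$g\in C_b^\infty$ and $Y\in\calp$, put
\[
 w_n(g,Y)=n^{-1/2}\sum_jg_jY_jh_j.
\]
This is $O_M(1)$ by Proposition \ref{prop:sum}(i). The next lemma is a law of
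large numbers in which the fluctuation is the divergence of such a field.

\begin{lemma}\label{lem:lln}
For every $Y\in\calp$ there is $\widetilde Y\in\calp$, depending only on $Y$ and
$H$, such that for all $g\in C_b^\infty$,
\[
 \frac1n\sum_jg_jY_j=E[Y_0]\int_0^1g(X_t)\,dt
 +n^{-1/2}\delta\bigl(w_n(g,\widetilde Y)\bigr)+O_M(n^{-H}).
\]
\end{lemma}

\begin{proof}
By linearity we may take $Y$ as in \eqref{eq:Y}, and we use induction on $d$. For
$d=0$ the claim is \eqref{eq:riemann}, with $\widetilde Y=0$. For $d\ge1$, set
\[
 Y_j'=\sum_{l\in\bbZ^d}c(l)\,\xi_{j+l_2-l_1}\cdots\xi_{j+l_d-l_1},\qquad
 Y_j''=D_jY_j'.
\]
Both sequences are of the form \eqref{eq:Y}, since $D_j\xi_{j+m}=\rho(m)$ is
bounded and independent of $j$. The degree of $Y''$ is $d-2$, and $Y''=0$ if $d=1$.
By stationarity and \eqref{eq:ibp}, $E[Y_0]=E[\xi_0Y_0']=E[Y_0'']$.

In the term of index $l$ of $\sum_{j\in\bbZ}g_jY_j$, change $j$ into $j-l_1$, and
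then replace $g_{j-l_1}$ by $g_j$. By \eqref{eq:shift} and the summability of
$|l_1c(l)|$,
\[
 \frac1n\sum_jg_jY_j=\frac1n\sum_jg_jY_j'\xi_j+O_M(n^{-H}).
\]
Next, \eqref{eq:ibp} gives
$g_jY_j'\xi_j=\delta(g_jY_j'h_j)+g_jY_j''+Y_j'D_jg_j$, and the last term is
$O_M(n^{-H})$. Apply the induction hypothesis to $Y''$ and take
$\widetilde Y=Y'+\widetilde{Y''}$.
\end{proof}

Let $R=P^\flat$, an odd polynomial. By \eqref{eq:summable}, the sequences
\[
 \eta_j=\sum_{l\in\bbZ}\rho(l)P'(\xi_{j+l}),\qquad A_j=R(\xi_j)\eta_j
\]
belong to $\calp$. With $\widetilde A$ given by Lemma \ref{lem:lln}, our two
fields are
\[
 u_n=w_n\bigl(a,R(\xi)\bigr),\qquad v_n=w_n\bigl(a^2,\widetilde A\bigr).
\]

\begin{proposition}\label{prop:dec}
For every weight $F$,
\begin{equation}\label{eq:DF}
 D_{u_n}F=O_M(n^{-H}),\qquad D_{v_n}F=O_M(n^{1/2-H}).
\end{equation}
Moreover,
\begin{align}
 Z_n&=\delta(u_n)+n^{-1/2}N+O_M(n^{-H}),\label{eq:Z}\\
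 D_{u_n}Z_n&=G+n^{-1/2}\delta(v_n)+O_M(n^{-H}),\label{eq:DuZ}\\
 D_{v_n}Z_n&=K+O_M(n^{1/2-H}).\label{eq:DvZ}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: \eqref{eq:DF} and \eqref{eq:Z}.} The bound on $D_{v_n}F$ follows
term by term from $D_jF=O_M(n^{-H})$. By the definition of $u_n$ and by
\eqref{eq:div},
\[
 D_{u_n}F=n^{-1/2}\sum_j(a_jD_jF)R(\xi_j),\qquad
 W_n-\delta(u_n)=n^{-1/2}\sum_j(D_ja_j)R(\xi_j).
\]
In both sums the coefficients are $n^{-H}$ times weights, and $R$ is centered. So
both expressions are $O_M(n^{-H})$ by Proposition \ref{prop:sum}(ii). This proves
\eqref{eq:DF} and, with Proposition \ref{prop:stoch}, also \eqref{eq:Z}.
Furthermore, $D_wZ_n=D_wW_n+O_M(n^{-H})$ for $w=u_n,v_n$, by Proposition
\ref{prop:stoch} and \eqref{eq:DF} with $F=N$. It remains to prove \eqref{eq:DuZ}
and \eqref{eq:DvZ} with $W_n$ in place of $Z_n$.

\emph{Step 2: the derivative of $W_n$.} We have
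\[
 n^{1/2}D_jW_n=\sum_{l\in\bbZ}\rho(l)\,a_{j+l}P'(\xi_{j+l})+e_j,\qquad
 e_j=\sum_i(D_ja_i)P(\xi_i).
\]
Multiply by $g_jY_j/n$, sum over $j$, and replace $a_{j+l}$ by $a_j$. By
\eqref{eq:shift} and \eqref{eq:summable}, for $g\in C_b^\infty$ and $Y\in\calp$,
\begin{equation}\label{eq:DwW}
 D_{w_n(g,Y)}W_n=\frac1n\sum_j(ga)_jY_j\eta_j+\frac1n\sum_jg_jY_je_j+O_M(n^{-H}).
\end{equation}
Apply Proposition \ref{prop:sum}(ii) to the sums over $i$, with the weights
$n^HD_ja_i$ and $n^{2H}D_jD_ja_i$. This gives $e_j=O_M(n^{1/2-H})$ and
\[
 D_je_j=\sum_i\rho(i-j)(D_ja_i)P'(\xi_i)+\sum_i(D_jD_ja_i)P(\xi_i)
 =O_M(n^{-H}+n^{1/2-2H})=O_M(n^{-H}).
\]

\emph{Step 3: \eqref{eq:DuZ}.} By Step 2, the variables $F_j=n^{H-1/2}a_je_j$
satisfy the hypotheses of Proposition \ref{prop:sum}(ii). Hence
$\frac1n\sum_ja_je_jR(\xi_j)=O_M(n^{-H})$. Now \eqref{eq:DwW} and Lemma
\ref{lem:lln} give
\[
 D_{u_n}W_n=\frac1n\sum_ja_j^2A_j+O_M(n^{-H})
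 =E[A_0]\int_0^1a(X_t)^2dt+n^{-1/2}\delta(v_n)+O_M(n^{-H}).
\]
Since $P(\xi_0)=\delta(R(\xi_0)h_0)$, we have
$E[P(\xi_0)P(\xi_l)]=\rho(l)E[R(\xi_0)P'(\xi_l)]$ by \eqref{eq:ibp}. Summing over
$l$ shows that $E[A_0]=\kappa_2$.

\emph{Step 4: \eqref{eq:DvZ}.} For $v_n$, the second term of \eqref{eq:DwW} is
$O_M(n^{1/2-H})$ by the bound on $e_j$. Apply Lemma \ref{lem:lln} to the first
term. The divergence there contributes $O_M(n^{-1/2})$, so
\[
 D_{v_n}W_n=c\int_0^1a(X_t)^3dt+O_M(n^{1/2-H}),\qquad c=E[\widetilde A_0\eta_0].
\]
The constant $c$ depends only on $H$ and $k$. We may therefore compute it in the
case $\sigma=f=1$, $b=0$. Then $a=1$, $G=\kappa_2$, and $W_n=\delta(u_n)$ has mean
zero. By \eqref{eq:ibp} and Step 3,
\[
 E[W_n^3]=2E[W_nD_{u_n}W_n]=2n^{-1/2}E[D_{v_n}W_n]+O(n^{-H})
 =2c\,n^{-1/2}+O(n^{-H}).
\]
On the other hand, $n^{1/2}E[W_n^3]=\frac1nE[(\sum_jP(\xi_j))^3]\to\kappa_3$, by
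stationarity and the absolute convergence of \eqref{eq:kappa}. Thus
$c=\kappa_3/2$.
\end{proof}

\subsection{Expansion of the characteristic function}\label{sec:cf}

Write $\lambda=\tti z$ for $z\in\bbR$. The Fourier transform of \eqref{eq:pn} is
\begin{equation}\label{eq:phat}
 \widehat p_n(z)=\int e^{\lambda x}p_n(x)\,dx
 =E\Bigl[e^{\lambda^2G/2}
 \bigl\{1+n^{-1/2}\bigl(\lambda N+\tfrac13\lambda^3K\bigr)\bigr\}\Bigr].
\end{equation}

\begin{proposition}\label{prop:cf}
There is a constant $C$ such that, for all $z\in\bbR$ and $n\ge2$,
\[
 \bigl|E[e^{\tti zZ_n}]-\widehat p_n(z)\bigr|\le C(1+|z|)^7n^{-H}.
\]
\end{proposition}

\begin{proof}
For $\theta\in[0,1]$, let
$\Phi_\theta=\exp\{\theta\lambda Z_n+\frac12(1-\theta^2)\lambda^2G\}$, so that
$|\Phi_\theta|\le1$. Let $F$ be one of the weights $1,N,K$. Then
\begin{equation}\label{eq:dtheta}
 \partial_\theta E[\Phi_\theta F]=E[\Phi_\theta F(\lambda Z_n-\theta\lambda^2G)].
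\end{equation}
For $w=u_n$ or $v_n$, integration by parts gives
\[
 E[\Phi_\theta F\delta(w)]=E\Bigl[\Phi_\theta\bigl\{\theta\lambda FD_wZ_n
 +\tfrac12(1-\theta^2)\lambda^2FD_wG+D_wF\bigr\}\Bigr].
\]
By Proposition \ref{prop:dec}, we therefore have, uniformly in $\theta$ and $z$,
\begin{align*}
 E[\Phi_\theta F\delta(u_n)]
 &=\theta\lambda E\bigl[\Phi_\theta F\{G+n^{-1/2}\delta(v_n)\}\bigr]
 +O\bigl((1+|z|)^2n^{-H}\bigr),\\
 E[\Phi_\theta F\delta(v_n)]
 &=\theta\lambda E[\Phi_\theta FK]+O\bigl((1+|z|)^2n^{1/2-H}\bigr).
\end{align*}
Insert \eqref{eq:Z} and then these two formulas into \eqref{eq:dtheta}. The terms
containing $G$ cancel, and
\begin{equation}\label{eq:ode}
 \partial_\theta E[\Phi_\theta F]
 =n^{-1/2}E\bigl[\Phi_\theta F(\lambda N+\theta^2\lambda^3K)\bigr]
 +O\bigl((1+|z|)^4n^{-H}\bigr).
\end{equation}
For $F=N$ and $F=K$, this implies
$E[\Phi_\theta F]=E[\Phi_0F]+O((1+|z|)^4n^{-1/2})$. Hence \eqref{eq:ode} with
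$F=1$ becomes
\[
 \partial_\theta E[\Phi_\theta]
 =n^{-1/2}E\bigl[\Phi_0(\lambda N+\theta^2\lambda^3K)\bigr]
 +O\bigl((1+|z|)^7n^{-H}\bigr).
\]
Integrate over $\theta\in[0,1]$ and compare with \eqref{eq:phat}.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proof}

\paragraph{Localization.}
Put $\Gamma_n=D_{u_n}Z_n$. By Assumption \ref{ass}(ii), $G^{-1}\in\bbD^\infty$, so
\eqref{eq:DuZ} gives $\Gamma_n/G=1+O_M(n^{-1/2})$. Choose $\psi\in C_b^\infty$ with
values in $[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on
$[\frac34,\infty)$. Choose also $\psi_1\in C_b^\infty$ with $\psi_1(x)=1/x$ for
$x\ge\frac12$. Set
\[
 \chi_n=\psi(\Gamma_n/G),\qquad J_n=G^{-1}\psi_1(\Gamma_n/G),\qquad
 \Omega_n=\{\Gamma_n>G/2\}.
\]
Then $\chi_n$ and $J_n$ are $O_M(1)$, the variable $\chi_n$ vanishes outside
$\Omega_n$, and $J_n\Gamma_n=1$ on $\Omega_n$. By Markov's inequality,
\begin{equation}\label{eq:chi}
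 E[1-\chi_n]\le4^4E\bigl[|\Gamma_n/G-1|^4\bigr]=O(n^{-2}).
\end{equation}

Suppose that $F=O_M(1)$ vanishes outside $\Omega_n$. By \eqref{eq:ibp},
\[
 \tti z\,E[e^{\tti zZ_n}F]=E[FJ_nD_{u_n}e^{\tti zZ_n}]
 =E[e^{\tti zZ_n}\delta(FJ_nu_n)].
\]
The variable $\delta(FJ_nu_n)=FJ_n\delta(u_n)-D_{u_n}(FJ_n)$ is again $O_M(1)$, and
it vanishes outside $\Omega_n$ because $D$ is local. We can thus iterate, starting
from $F=\chi_n$. With $\widehat q_n(z)=E[\chi_ne^{\tti zZ_n}]$, we obtain for
every $m$
\begin{equation}\label{eq:decay}
 |\widehat q_n(z)|+|\widehat p_n(z)|\le C_m(1+|z|)^{-m}.
\end{equation}
Here the bound on $\widehat p_n$ follows from \eqref{eq:phat} and Assumption
\ref{ass}(ii). In particular, the measure $E[\chi_n1_{\{Z_n\in dx\}}]$ has a
continuous density $q_n\ge0$.

\paragraph{Fourier inversion.}
Fix $\alpha>0$ and let $L=n^\alpha$. Use Proposition \ref{prop:cf} and
\eqref{eq:chi} for $|z|\le L$, and \eqref{eq:decay} for $|z|>L$. If $m$ is large
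enough,
\[
 \sup_x|q_n(x)-p_n(x)|\le\int|\widehat q_n-\widehat p_n|\,dz
 =O(L^8n^{-H}+L^{1-m})=O(L^8n^{-H}).
\]
All absolute moments of $q_n$ and $|p_n|$ are bounded in $n$. For $q_n$ this holds
because $Z_n=O_M(1)$. For $|p_n|$ it follows from
$\int|x|^m|\partial_x^i\phi(x;0,G)|\,dx=C_{m,i}\,G^{(m-i)/2}$ and Assumption
\ref{ass}. Splitting the next integral at $|x|=L$ and again taking $m$ large, we
get
\[
 \int(1+|x|)^\gamma|q_n(x)-p_n(x)|\,dx
 =O(L^{\gamma+9}n^{-H}+L^{-m})=O(n^{-H+(\gamma+9)\alpha}).
\]
Finally, for every $g\in\cale(M,\gamma)$,
\[
 \Bigl|E[g(Z_n)]-\int gp_n\,dx\Bigr|
 \le ME\bigl[(1+|Z_n|)^\gamma(1-\chi_n)\bigr]
 +M\int(1+|x|)^\gamma|q_n-p_n|\,dx.
\]
The first term on the right is $O(n^{-1})$ by the Cauchy--Schwarz inequality and
\eqref{eq:chi}. The choice $\alpha=\epsilon/(\gamma+9)$ completes the proof.\qed

\section{Technical lemmas}\label{sec:tech}

We use two known results.

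\paragraph{Derivatives of the solution.}
The following is contained in \cite[Section 3]{HLN16}; see also \cite{NS09} for
the differentiability. Let $\sigma,b\in C_b^\infty$. Then $X_t\in\bbD^\infty$, and
$D^rX_t$ is a function $\mathbf s\mapsto D^r_{\mathbf s}X_t$ supported in
$[0,t]^r$. For each $r\ge0$ there is a random variable $\Lambda_r$, with moments
of all orders, such that
\begin{equation}\label{eq:HLN}
 |D^r_{\mathbf s}X_t|\le\Lambda_r,\qquad
 |D^r_{\mathbf s}X_{t'}-D^r_{\mathbf s}X_t|\le\Lambda_r|t'-t|^{1/2}
 \qquad(\mathbf s\in[0,t]^r,\ t\le t'\le1).
\end{equation}
In fact the exponent $\frac12$ can be replaced by any $\beta\in(\frac12,H)$, with
$\Lambda_r=C\exp(C\|B\|_\beta^{1/\beta})$, where $\|B\|_\beta$ is the H\"older
seminorm on $[0,1]$. The moments are finite by Fernique's theorem.

\paragraph{Young's inequality.}
Let $Y$ and $y$ be paths in two Banach spaces that have a continuous bilinear
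product into a third. Suppose that, between $s$ and $t$, they have finite H\"older
seminorms $[Y]_\beta$ and $[y]_H$, where $\beta+H>1$. Then the Riemann sums of
$\int_s^tY\,dy$ converge, and for either order of $s$ and $t$,
\begin{equation}\label{eq:young}
 \Bigl\|\int_s^t(Y_\tau-Y_s)\,dy_\tau\Bigr\|\le C[Y]_\beta[y]_H|t-s|^{\beta+H};
\end{equation}
see \cite{You36} and \cite[Chapter 4]{FH20}. We apply this to the product
$\bbD^{r,2p}\times\bbD^{r,2p}\to\bbD^{r,p}$. The resulting integrals agree with
the pathwise ones, since they are limits of the same Riemann sums.

\subsection{Lemmas on the solution of the SDE}\label{sec:sdeproofs}

Write $(V_1,V_2)=(\sigma,b)$, $(y^1_t,y^2_t)=(B_t,t)$ and
$y^i_{s,t}=y^i_t-y^i_s$. Then $y^i_{s,t}=O_M(|t-s|^H)$, and the chain rule for
\eqref{eq:sde} reads
\begin{equation}\label{eq:chain}
 g(X_t)-g(X_s)=\sum_{i=1}^2\int_s^t(g'V_i)(X_\tau)\,dy^i_\tau.
\end{equation}

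\begin{proof}[Proof of Lemma \ref{lem:weight}]
The kernel in \eqref{eq:inner} is locally integrable. So, for functions on
$[0,1]^m$, the norm of $\calh^{\otimes m}$ is bounded by a multiple of the $L^2$
norm. By \eqref{eq:nu}, $D^mD_{j_1}\cdots D_{j_r}X_t$ is obtained by integrating
$r$ of the variables of $D^{m+r}X_t$ against $\nu_{j_1},\dots,\nu_{j_r}$. It is
therefore bounded pointwise by $C\Lambda_{m+r}n^{-rH}$. Thus $X_t$ is a weight, and
so is $g(X_t)$.

For $s<t$, the set $[0,t]^r\setminus[0,s]^r$ has measure at most $r(t-s)$. Hence
\eqref{eq:HLN} gives
$\|D^r(X_t-X_s)\|_{L^2([0,1]^r)}^2\le(r+1)\Lambda_r^2(t-s)$, and so
\[
 g(X_t)-g(X_s)=(X_t-X_s)\int_0^1g'\bigl(X_s+\theta(X_t-X_s)\bigr)\,d\theta
 =O_M(|t-s|^{1/2})
\]
for every $g\in C_b^\infty$. We may now apply \eqref{eq:young} with
$\beta=\frac12$ to the integrals in \eqref{eq:chain}. This yields
$g(X_t)-g(X_s)=O_M(|t-s|^H)$.
\end{proof}

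\begin{proof}[Proof of Lemma \ref{lem:diff}]
Apply \eqref{eq:young} to \eqref{eq:chain} once more, now with $\beta=H$:
\begin{equation}\label{eq:taylor1}
 g(X_t)-g(X_s)=\sum_{i=1}^2(g'V_i)(X_s)\,y^i_{s,t}+\mathcal R_{s,t},\qquad
 \mathcal R_{s,t}=O_M(|t-s|^{2H}).
\end{equation}
Take $s=t_j$ and add the cases $t=t_{j\pm1}$. The drift terms cancel, and
\eqref{eq:diff1} follows.

For $\tau,\tau'$ between $s$ and $t$,
\[
 \mathcal R_{s,\tau'}-\mathcal R_{s,\tau}=\mathcal R_{\tau,\tau'}
 +\sum_{i=1}^2\bigl\{(g'V_i)(X_\tau)-(g'V_i)(X_s)\bigr\}y^i_{\tau,\tau'}
 =O_M(|t-s|^H|\tau'-\tau|^H).
\]
So $\int_s^t\mathcal R_{s,\tau}\,dy^i_\tau=O_M(|t-s|^{3H})$ by \eqref{eq:young}.
Inserting \eqref{eq:taylor1} for $g=V_1,V_2$ into \eqref{eq:sde}, we get
\[
 X_t-X_s=\sum_{i=1}^2V_i(X_s)\,y^i_{s,t}
 +\sum_{i,m=1}^2(V_i'V_m)(X_s)\int_s^ty^m_{s,\tau}\,dy^i_\tau+O_M(|t-s|^{3H}).
\]
Again take $s=t_j$ and add the cases $t=t_{j\pm1}$. In terms of
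\[
 \zeta_j=n^H(B_{t_{j+1}}-B_{t_{j-1}}),\qquad
 \zeta_j'=n^H\int_{t_{j-1}}^{t_{j+1}}|n\tau-j|\,dB_\tau,
\]
the iterated integrals with $(i,m)=(1,1),(1,2),(2,1),(2,2)$ add up, respectively,
to
\[
 \tfrac14n^{-2H}(\xi_j^2+\zeta_j^2),\qquad n^{-1-H}\zeta_j',\qquad
 n^{-1-H}(\zeta_j-\zeta_j'),\qquad n^{-2}.
\]
For the first one we used $\frac12(x^2+y^2)=\frac14\{(x+y)^2+(x-y)^2\}$ with
$x,y=B_{t_{j\pm1}}-B_{t_j}$. This proves \eqref{eq:diff2} with
\[
 U_j=\tfrac14(\sigma'\sigma)_j\,\zeta_j^2
 +n^{H-1}\bigl\{(\sigma'b)_j\,\zeta_j'+(b'\sigma)_j(\zeta_j-\zeta_j')\bigr\}
 +n^{2H-2}(b'b)_j.
\]
By \eqref{eq:inner}, the Wiener integrals $\zeta_j,\zeta_j'$ have variance at most
$2^{2H}$, so $U_j=O_M(1)$. Their integrands are even about $t_j$, while $h_j$ is
odd about $t_j$. As \eqref{eq:inner} is invariant under reflection,
$D_j\zeta_j=D_j\zeta_j'=0$. Thus $D_j$ acts only on the coefficients in $U_j$,
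which are weights, and $D_jU_j=O_M(n^{-H})$.
\end{proof}

\subsection{The constants $\kappa_2$ and $\kappa_3$}\label{sec:const}

We check that the series \eqref{eq:kappa} converge absolutely and that
\eqref{eq:pn} is the density in \cite{Yam24a}. With $I=\{2,4,\dots,2k\}$,
\[
 P=\sum_{q\in I}c_q\He_q,\qquad c_q=\binom{2k}q(2k-q-1)!!\,\rho(0)^{k-q/2}.
\]
Wick's formula for two and for three Hermite polynomials gives
\[
 \kappa_2=\sum_{q\in I}c_q^2\,q!\sum_{i\in\bbZ}\rho(i)^q>0,\qquad
 \kappa_3=\sum_{r,s,t}\Theta(r,s,t).
\]
The last sum is over the integers $r,s,t\ge0$ with $r+s,\,r+t,\,s+t\in I$, and
\[
 \Theta(r,s,t)=c_{r+s}c_{r+t}c_{s+t}\,\frac{(r+s)!\,(r+t)!\,(s+t)!}{r!\,s!\,t!}
 \sum_{i,j\in\bbZ}\rho(i)^r\rho(j)^s\rho(j-i)^t.
\]
At least two of $r,s,t$ are positive, so all these series converge absolutely by
\eqref{eq:summable}. Since $\rho$ is even, $\Theta$ is symmetric in $r,s,t$.

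The expression for $\kappa_2$ is the constant $C_{G_\infty}$ of \cite{Yam24a}, and
$\mu$ is the constant $C^{2k}_0$ there. Hence $G=G_\infty$ and
$\mathfrak S^{(1,0)}=N\tti z$. The remaining symbol in \cite{Yam24a} is
$\mathfrak S^{(3,0)}=\frac13C_{\tt qTor}\int_0^1a(X_t)^3dt\,(\tti z)^3$. With the
coefficients of the product formula written out, its constant is
\[
 C_{\tt qTor}=\sum c_{2\ell_1}c_{2\ell_2}c_{2\ell_3}\,2\ell_1\,m!
 \binom{2\ell_1-1}m\binom{2\ell_2-1}m(2\ell_3)!
 \sum_{i,j\in\bbZ}\rho(i)^{m+1}\rho(j)^s\rho(j-i)^t.
\]
Here $s=2\ell_1-1-m$ and $t=2\ell_2-1-m$, and the outer sum is over
$\ell_1,\ell_2,\ell_3\in\{1,\dots,k\}$ and $m\ge0$ such that $s,t\ge0$ and
$s+t=2\ell_3$. Put $r=m+1$, and then use the symmetry between $r$ and $t$:
\[
 C_{\tt qTor}=\sum_{r,s,t}\frac r{r+t}\,\Theta(r,s,t)
 =\frac12\sum_{r,s,t}\Theta(r,s,t)=\frac{\kappa_3}2.
\]
Thus $\mathfrak S^{(3,0)}=\frac13K(\tti z)^3$, and the two densities coincide.

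\begin{thebibliography}{Yam24b}

\bibitem[BCP20]{BCP20} V.~Bally, L.~Caramellino and G.~Poly. Regularization lemmas
and convergence in total variation. \emph{Electron. J. Probab.} 25 (2020).
arXiv:1907.12328.

\bibitem[FH20]{FH20} P.~K.~Friz and M.~Hairer. \emph{A Course on Rough Paths}.
2nd ed., Springer, 2020.

\bibitem[HLN16]{HLN16} Y.~Hu, Y.~Liu and D.~Nualart. Rate of convergence and
asymptotic error distribution of Euler approximation schemes for fractional
diffusions. \emph{Ann. Appl. Probab.} 26 (2016), 1147--1207. arXiv:1408.6471.

\bibitem[JN19]{JN19} A.~Jaramillo and D.~Nualart. Functional limit theorem for the
self-intersection local time of the fractional Brownian motion. \emph{Ann. Inst.
Henri Poincar\'e Probab. Stat.} 55 (2019), 480--527.

\bibitem[LL07]{LL07} J.~R.~Le\'on and C.~Lude\~na. Limits for weighted
$p$-variations and likewise functionals of fractional diffusions with drift.
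\emph{Stochastic Process. Appl.} 117 (2007), 271--296.

\bibitem[Man26]{Man26} P.~Mansanarez. Edgeworth expansion on sums of Wiener chaos.
arXiv:2611.19528, 2026.

\bibitem[MPS25]{MPS25} P.~Mansanarez, G.~Poly and Y.~Swan. Edgeworth expansion on
Wiener chaos. arXiv:2510.14002, 2025.

\bibitem[NN10]{NN10} I.~Nourdin and D.~Nualart. Central limit theorems for multiple
Skorohod integrals. \emph{J. Theoret. Probab.} 23 (2010), 39--64.

\bibitem[NN20]{NN20} I.~Nourdin and D.~Nualart. The functional Breuer--Major
theorem. \emph{Probab. Theory Related Fields} 176 (2020), 203--218.

\bibitem[NNP16]{NNP16} I.~Nourdin, D.~Nualart and G.~Peccati. Quantitative stable
limit theorems on the Wiener space. \emph{Ann. Probab.} 44 (2016), 1--41.

\bibitem[NR02]{NR02} D.~Nualart and A.~R\u{a}\c{s}canu. Differential equations
driven by fractional Brownian motion. \emph{Collect. Math.} 53 (2002), 55--81.

\bibitem[NS09]{NS09} D.~Nualart and B.~Saussereau. Malliavin calculus for
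stochastic differential equations driven by a fractional Brownian motion.
\emph{Stochastic Process. Appl.} 119 (2009), 391--409.

\bibitem[Nua06]{Nua06} D.~Nualart. \emph{The Malliavin Calculus and Related
Topics}. 2nd ed., Springer, 2006.

\bibitem[NY19]{NY19} D.~Nualart and N.~Yoshida. Asymptotic expansion of Skorohod
integrals. \emph{Electron. J. Probab.} 24 (2019). arXiv:1801.00120.

\bibitem[Ras24]{Ras24} M.~R\'asonyi. Rate estimates for total variation distance
with applications. arXiv:2412.04013, 2024.

\bibitem[Yam24a]{Yam24a} H.~Yamagishi. Asymptotic expansion of the weighted power
variation with second order differences of a stochastic differential equation
driven by fBm. arXiv:2407.03039, 2024.

\bibitem[Yam24b]{Yam24b} H.~Yamagishi. Asymptotic expansion of a Hurst index
estimator for a stochastic differential equation driven by fBm.
arXiv:2407.02254, 2024.

\bibitem[You36]{You36} L.~C.~Young. An inequality of the H\"older type, connected
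with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

\bibitem[YY22]{YY22} H.~Yamagishi and N.~Yoshida. Order estimate of functionals
related to fractional Brownian motion and asymptotic expansion of the quadratic
variation of fractional stochastic differential equation. arXiv:2206.00323, 2022.

\end{thebibliography}

\end{document}
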